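# Sharp thresholds for directed polymers in heavy-tailed, spatially correlated environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 1+1 dimensional directed polymer in a moving-average environment with Hurst index $H$. Cao and Rang proved convergence to the stochastic heat equation when the innovations have a regularly varying tail with exponent $\alpha>3/H$. We show that, among all centred laws of unit variance, this convergence holds if and only if
$$\mathbb P(\xi>x)=o\big(x^{-3/H}(\log x)^{3/H-1/2}\big).$$
For independent environments the condition is $o(x^{-6}(\log x)^{11/2})$. For regularly varying tails we find the exact range of temperatures with Gaussian fluctuations and, when the variance is infinite, with stable fluctuations. At the threshold, a Poisson variational problem decides whether the usual limit survives. For $\alpha>2$ we also show that no other centring extends the range.

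## 1. Introduction

### 1.1 The model

Let $S$ be the simple random walk on $\mathbb Z$ started at $0$, with law $\mathbf P$. Let $\xi(i,y)$ be i.i.d. copies of a centred variable $\xi$, with law $\mathbb P$, and put $\bar F(x)=\mathbb P(\xi>x)$. For $\beta=\beta_N>0$ set
$$\omega(i,x)=\sum_{y\in\mathbb Z}\psi_{y-x}\,\xi(i,y),\qquad Z_N=\mathbf E\exp\Big(\beta\sum_{i=1}^N\omega(i,S_i)\Big).$$
We treat two kinds of kernel. In both, $H=3/2-r$.

- **(LR)** $\psi_y>0$ and $\psi_y\sim c_\psi|y|^{-r}$, with $c_\psi>0$ and $1/2<r<1$.
- **(IID)** $\psi_y=\mathbf 1_{y=0}$, with the convention $r=1$.

### 1.2 Previous results

Under exponential moments, the normalized partition function at $\beta_N\sim bN^{-H/2}$ converges to the solution of the stochastic heat equation (SHE). This is due to Alberts, Khanin and Quastel [AKQ] for (IID), and to Rang [R] and Chen and Gao [CG] for (LR).

When $\bar F$ is regularly varying with index $-\alpha$, the best results known to us are the following.

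- For (IID), Dey and Zygouras [DZ] prove the SHE limit for $\alpha>6$. For $2<\alpha\le6$ they prove a Gaussian limit when $\beta_NN^{1/4}\to0$ and $N^{3/2}\bar F(1/\beta_N)$ has a finite limit.
- For (IID) and $\alpha<2$, Berger and Torri [BT] describe the weak-coupling regimes.
- For (LR), Cao and Rang [CR, Theorems 1.3 and 1.4] assume $\alpha>2$ and a left tail dominated by the right tail. For $\alpha>3/H$ they prove the SHE limit, and also a Gaussian limit under a polynomial lower bound on $\beta_N$. For $2<\alpha\le3/H$ they prove a Gaussian limit at the single scale $N^{3/2}\bar F(1/\beta_N)\asymp1$. They prove no converse.

### 1.3 The limit laws

Let $B$ be a Brownian motion with transition density $p_t$. For $0=t_0<t_1<\dots<t_k<1$ and $y_0=0$, put
$$g_k(\mathbf t,\mathbf y)=\begin{cases}\mathbf E\prod_{j=1}^k c_\psi|y_j-B_{t_j}|^{-r}&\text{for (LR)},\\[2pt] \prod_{j=1}^k\sqrt2\,p_{t_j-t_{j-1}}(y_j-y_{j-1})&\text{for (IID)}.\end{cases}$$
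With $\mathcal W$ a space-time white noise, let
$$\mathcal Z_b=1+\sum_{k\ge1}b^k\int_{t_1<\dots<t_k}g_k\,d\mathcal W^{\otimes k}.$$
This is the total mass at time $1$ of the solution of $\partial_tu=\frac12\Delta u+bu\dot V$ with $u_0=\delta_0$. The noise $\dot V$ is white in time. Its spatial covariance is $\mathcal K=2\delta_0$ for (IID), and
$$\mathcal K(x)=c_\psi^2\int|y|^{-r}|x+y|^{-r}dy=\text{const}\cdot|x|^{2H-2}\quad\text{for (LR)}.$$

We work in two settings. Each specifies a scale $s_N$, a centring $c_N$ and a limit $Y$.

**Setting (F): finite variance.** The kernel is (LR) or (IID), $\mathbb E\xi^2=1$, and
$$s_N:=\beta_NN^{H/2}\to b\in[0,\infty),\qquad c_N:=N\sum_y\log\mathbb E\,e^{\min(\beta_N\psi_y\xi,\,1)}.$$
Put $Y=b^{-1}\log\mathcal Z_b$ if $b>0$, and $Y\sim\mathcal N(0,\|g_1\|_2^2)$ if $b=0$.

**Setting (S): stable.** The kernel is (LR), and $\bar F$ is regularly varying with index $-\alpha$, where $1/r<\alpha\le2$. The ratio $\mathbb P(\xi<-x)/\bar F(x)$ has a finite limit. Choose a regularly varying $d$ such that $(\xi_1+\dots+\xi_n)/d(n)\Rightarrow\zeta$, a nondegenerate strictly $\alpha$-stable variable. For an arbitrary sequence $\beta_N>0$, put
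$$s_N:=\beta_N\,d(N^{3/2})N^{-r/2},\qquad c_N:=0,\qquad Y:=\|g_1\|_\alpha\,\zeta .$$
For $\alpha<1/r$ the series defining $\omega$ diverges.

### 1.4 Results

The first theorem assumes no regular variation, and nothing on the left tail beyond the variance.

**Theorem 1 (exact tail condition).** *In setting (F), consider the condition*
$$\bar F(x)=o(G(x))\ \text{ as }x\to\infty,\qquad G(x):=x^{-3/H}(\log x)^{3/H-1/2}.\tag{$*$}$$

*(a) If $(*)$ holds, then $(\log Z_N-c_N)/s_N\Rightarrow Y$.*

*(b) If $(*)$ fails and $b>0$, then $\limsup_N\mathbb P(\log Z_N-c_N\ge\log N)>0$.*

*Thus, for $b>0$, we have $\log Z_N-c_N\Rightarrow\log\mathcal Z_b$ if and only if $(*)$ holds.*

For regularly varying tails, the behaviour is governed by
$$\Lambda_N=N^{3/2}(\log N)^{1/2}\,\bar F\big(\beta_N^{-1}\log N\big).$$
Put $\kappa=\frac3{2\alpha}-\frac H2$ in (F) and $\kappa=\frac r2$ in (S). Let $m_0$ and $m_1$ be the maxima of $\psi$ over the even and the odd integers.

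For $0<\lambda<\infty$, let $\Pi$ be a Poisson process on $(0,1)\times\mathbb R\times(0,\infty)$ with intensity
$$\tfrac12\lambda(m_0^\alpha+m_1^\alpha)\,dt\,dx\,\alpha w^{-\alpha-1}dw.$$
A *chain* is a sequence of $k\ge1$ points $(t_j,x_j,w_j)$ with $t_1<\dots<t_k$. With $t_0=x_0=0$, its *value* is
$$\sum_{j=1}^k\Big(w_j-\frac12-\frac{(x_j-x_{j-1})^2}{2(t_j-t_{j-1})}\Big).$$
Let $T$ be the supremum of the values of all chains in $\Pi$.

**Theorem 2 (exact temperature threshold).** *Assume either (S), or (F) with $\bar F$ regularly varying of index $-\alpha$ and $\alpha>2$. Suppose $\Lambda_N\to\lambda\in[0,\infty]$.*

*(a) If $\lambda=0$, then $(\log Z_N-c_N)/s_N\Rightarrow Y$.*

*(b) If $0<\lambda<\infty$, then $T$ is a.s. finite and $0<\mathbb P(T>-\kappa)<1$. With $T$ and $Y$ independent,*
$$\Big(\frac{\log Z_N-c_N}{\log N},\ \frac{\log Z_N-c_N}{s_N}\Big)\Rightarrow\big(\max(T,0),\,Y^*\big)$$
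*in $\mathbb R\times(-\infty,\infty]$, where $Y^*=Y$ if $T\le-\kappa$ and $Y^*=+\infty$ otherwise.*

*(c) If $\lambda=\infty$, then $(\log Z_N-c_N)/s_N\to+\infty$ in probability.*

**Theorem 3 (no other centring works).** *Assume (F), with $\bar F$ regularly varying of index $-\alpha$ and $\alpha>2$. If $\limsup\Lambda_N>0$, there is no deterministic sequence $c_N'$ such that $(\log Z_N-c'_N)/\log N\to0$ in probability. Consequently, $\log Z_N$ is tight around some centring if and only if $\Lambda_N\to0$.*

### 1.5 What is new

1. The hypothesis $\alpha>3/H$ is replaced by a necessary and sufficient condition. It holds whenever $\mathbb E\xi_+^{3/H}<\infty$, and also for some laws without this moment. The lower bound on $\beta_N$ in [CR] is removed.
2. The results for finite variance are also new for (IID). The arXiv version of [DZ, Theorem 1.1] is stated for $\alpha\ge6$. Theorems 1 and 3 show that at $\alpha=6$ a restriction on the slowly varying factor is needed, and they identify it.
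3. For $\bar F(x)\sim x^{-\alpha}$ with $2<\alpha<3/H$, the Gaussian range is exactly $\beta_N\ll N^{-3/(2\alpha)}(\log N)^{1-1/(2\alpha)}$. This exceeds the ranges in [DZ] and [CR].
4. The stable limit and the critical window have no counterpart in [CR].

We do not identify a limit law when $\Lambda_N\to\infty$.

The coupling constant for (LR) is $b$, whereas [CR] state $\sqrt2\,b$. The parity factor occurs only for (IID); see the norm computation in Lemma 8. The centring of [CR] agrees with ours, as shown at the end of Section 4.

**Methods and credit.** Truncation combined with a decomposition of paths into shells comes from [DZ]. The $L^2$ linearization follows [AKQ, CSZ, CR]. The transversal scale $\sqrt{N\log N}$ and the form of $T$ were found in [BT] for (IID) with $\alpha<2$.

We add three ingredients. First, we truncate the summands $\beta\psi_{y-x}\xi(i,y)$ rather than the innovations, which removes the need for the far-field analysis of [CR]. Second, we bound pinned partition functions from below by reverse hypercontractivity [MOS]. Third, we prove Theorem 3 by an anticoncentration argument for the last steps of the polymer.

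## 2. Truncation

Write $\ell=\log N$ and $h=\sqrt{N\ell}$, so that $\Lambda_N=Nh\bar F(\ell/\beta)$. Throughout, $N$ is large, and "w.h.p." means with probability tending to one. We use Karamata's theorem and Potter's bounds freely.

Let $X_y=\beta\psi_y\xi$. For a small $\delta>0$, let $f(u)=u\mathbf 1_{u\le\delta\ell}$, and define
$$e_y=\mathbb Ee^{f(X_y)},\qquad U_y(\xi)=\frac{e^{f(X_y)}}{e_y}-1,\qquad\theta=\sum_y\log e_y,$$
$$1+\eta(i,x)=\prod_y\big(1+U_{y-x}(\xi(i,y))\big),\tag{1}$$
$$R(i,x)=\sum_y\beta\psi_{y-x}\xi(i,y)\,\mathbf 1\{\beta\psi_{y-x}\xi(i,y)>\delta\ell\}\ \ge0.$$
Define $U^0,\theta^0,\eta^0$ in the same way from $f^0(u)=\min(u,1)$. In (F) we have $c_N=N\theta^0$.

Both $f$ and $f^0$ satisfy
$$|e^{f(u)}-1|\le CN^\delta\min(|u|,1),\qquad|e^{f(u)}-1-u|\le CN^\delta\min(|u|,u^2).\tag{2}$$
Hence the series for $\theta$ converges, and the product (1) converges in $L^2$ and has mean one. Also,
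$$|e^{f(u)}-e^{f^0(u)}|\le N^\delta\mathbf 1_{u>1}.\tag{3}$$

Since $e^{\beta\omega-\theta}=(1+\eta)e^R$, we have
$$Z_N=e^{N\theta}(W+D),\tag{4}$$
where
$$W=\mathbf E\prod_{i\le N}(1+\eta(i,S_i)),\qquad D=\mathbf E\Big[\big(e^{\sum_iR(i,S_i)}-1\big)\prod_{i\le N}(1+\eta(i,S_i))\Big]\ge0.$$

By the **bounded case** we mean either the hypotheses of Theorem 1(a), in which case we set $\alpha:=3/H$, or those of Theorem 2 with $\lambda<\infty$. In the bounded case, $\mathbb E\xi_+^a<\infty$ for all $a<\alpha$, and
$$\beta\le N^{-3/(2\alpha)+o(1)},\qquad s_N=\beta N^{3/(2\alpha)-\kappa+o(1)},\qquad\kappa<\tfrac12.\tag{5}$$
For $a>1$ this gives
$$N^{1+2\delta}\beta^a/s_N\le N^{1+2\delta+\kappa-3a/(2\alpha)+o(1)}.$$
We fix $a<\alpha$ close to $\alpha$, with $a>2$ in (F) and $a>1/r$ in (S). We then fix $\delta\in(0,\frac12-\kappa)$ so small that
$$N^{1+2\delta}\beta^a=o(s_N),\qquad\text{and in (F) also}\quad N^{2\delta}\beta^{a-2}\to0.\tag{6}$$
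Note that $\sum_y\psi_y^a<\infty$.

**Lemma 4.** *Put $M_N=Nh\,\mathbb ER(1,0)/\ell$. If $\bar F$ is regularly varying with index $-\alpha<-1/r$ and $\beta\to0$, then*
$$\mathbb ER(1,0)\le C_\delta\,\ell\,\bar F(\ell/\beta),\qquad\text{so}\qquad M_N\le C_\delta\Lambda_N.$$
*Under the hypotheses of Theorem 1(a), $M_N\to0$.*

*Proof.* For $a\in(1/r,\alpha)$, Karamata's theorem and Potter's bounds give
$$\mathbb E[X_y;X_y>\delta\ell]\le C\delta\ell\,\bar F\big(\delta\ell/(\beta\psi_y)\big)\le C_\delta\,\psi_y^a\,\ell\,\bar F(\ell/\beta).$$
Summing over $y$ proves the first claim. Under $(*)$, the same computation with the majorant $\varepsilon G$ gives $M_N=o(NhG(\ell/\beta))$. Finally, $NhG(\ell/\beta)$ is bounded because $\beta\le CN^{-H/2}$. ∎

## 3. The truncated partition function

A *$k$-pinned law* $Q$ is the law of a simple random walk of length $n\le N$, with any starting point, conditioned on its positions at no more than $k$ times. We require the slopes between consecutive prescribed points, including the start, to lie in $[-\frac12,\frac12]$. For a field $\phi$, put
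$$W_Q(\phi)=\mathbf E_Q\prod_{i\le n,\ i\text{ not pinned}}(1+\phi(i,S_i)).$$
For the fields used below, $W_Q(\phi)$ is independent of the innovations at the pinned times.

**Proposition 5.** *In the bounded case:*

*(i) $N\theta-c_N=o(s_N)$.*

*(ii) $s_N^{-1}\log W\Rightarrow Y$. In particular, $\log W$ is tight.*

*(iii) Up to an error tending to $0$ in probability, $(W-1)/s_N$ is a function of the $\xi(i,y)$ with $|y|\le\sqrt N\ell^{1/4}$.*

*(iv) For each $k$, $\mathbb P(W_Q(\eta)<1/\ell)\to0$ uniformly over $k$-pinned laws $Q$.*

### 3.1 Three lemmas

Let $\gamma(x)=\sum_y\psi_y\psi_{y+x}$. For (LR), a Riemann sum shows that $\gamma(x)\sim\mathcal K(x)$ as $|x|\to\infty$.

Suppose an integer-valued variable $V$ satisfies $\max_x\mathbf P(V=x)\le Cm^{-1/2}$. Splitting at $|x+V|=\sqrt m$ gives
$$\sup_x\mathbf E(1+|x+V|)^{-\nu}\le C_\nu m^{-\nu/2},\qquad0<\nu<1.\tag{7}$$
In particular, $\sup_x\mathbf E\gamma(x+V)\le Cm^{H-1}$ for (LR). The same bound is immediate for (IID).

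**Lemma 6.** *For all $k$ and $A>0$, uniformly in $N$ and in $k$-pinned laws $Q$,*
$$\mathbf E_Q^{\otimes2}\exp\Big(AN^{-H}\sum_{i\le n}\gamma(S_i-S_i')\Big)\le C(A,k).$$

*Proof.* First take two independent unpinned walks with the same drift $v\in[-\frac12,\frac12]$. Bound the exponential by $\prod_i(1+C_AN^{-H}\gamma(S_i-S_i'))$ and expand the product. By the Markov property and (7), the term of order $j$ has expectation at most
$$C^j\int_{0<t_1<\dots<t_j<1}\prod_{l=1}^j(t_l-t_{l-1})^{H-1}d\mathbf t=\frac{C^j\,\Gamma(H)^j}{\Gamma(1+jH)}.\tag{8}$$
This is summable in $j$.

A bridge of length $m$ and slope $v$ is also a bridge of the walk with drift $v$. That walk satisfies $\mathbf P_v(S_m=mv)\ge cm^{-1/2}$ and $\max_x\mathbf P_v(S_j=x)\le Cj^{-1/2}$. So the first half of the bridge has bounded density with respect to the drifted walk. The same holds for the time reversal of the second half. Hölder's inequality over the at most $2k+1$ pieces finishes the proof. ∎

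**Lemma 7.** *Assume (F). Let $\tilde U_y$ be centred functions of $\xi$ with $\|\tilde U_y-X_y\|_2\le\varepsilon_N\beta\psi_y$, where $\varepsilon_N\to0$. Define $\tilde\eta$ from $\tilde U$ as in (1). Then, uniformly over $k$-pinned laws $Q$,*
$$\|W_Q(\tilde\eta)-W_Q(\beta\omega)\|_2=o(s_N),\tag{9}$$
$$\mathbb P(W_Q(\tilde\eta)\le t)\le C_k\,t+o(1)\quad\text{for each fixed }t>0.\tag{10}$$

*Proof.* For $\phi,\phi'\in\{\tilde\eta,\beta\omega\}$, independence in time gives
$$\mathbb E[W_Q(\phi)W_Q(\phi')]=\mathbf E_Q^{\otimes2}\prod_i\big(1+\mathbb E[\phi(i,S_i)\phi'(i,S'_i)]\big).$$
Each covariance $\mathbb E[\phi(i,x)\phi'(i,x')]$ equals $(1+o(1))\beta^2\gamma(x-x')$, uniformly in $x,x'$. For example,
$$\mathbb E[\tilde\eta(i,x)\tilde\eta(i,x')]=\prod_y\big(1+(1+O(\varepsilon_N))\beta^2\psi_{y-x}\psi_{y-x'}\big)-1,$$
and $\beta^2\gamma(0)\to0$. Put $J=\beta^2\sum_i\gamma(S_i-S'_i)$. Any two of the four products differ by at most $o(1)Je^{2J}$. Since $\beta^2=s_N^2N^{-H}$, Lemma 6 gives $\mathbf E_Q^{\otimes2}[Je^{2J}]\le Cs_N^2$. This proves (9).

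By (9), it suffices to prove (10) for one admissible family. Take $\tilde U_y=\beta\psi_y\xi'$, where $\xi'$ is $\xi\mathbf 1\{|\xi|\le\beta^{-1/2}\}$ minus its mean. Let $\Phi$ be defined like $W_Q(\tilde\eta)$, with $4\tilde U$ in place of $\tilde U$. Since $|4\tilde U_y|\le\frac12$, we have $\Phi\ge0$. Moreover, $\mathbb E\Phi=1$ and $\mathbb E\Phi^2\le\mathbf E_Q^{\otimes2}e^{16J}\le C_k$.

Let $\mathsf N$ be the Markov operator that resamples each innovation independently with probability $3/4$. Then $\mathsf N\Phi=W_Q(\tilde\eta)$.

We use the reverse hypercontractive inequality of [MOS]. On any finite product probability space, let $\mathsf N_t$ resample each coordinate with probability $1-e^{-t}$. Then $\|\mathsf N_t\Phi\|_q\ge\|\Phi\|_p$ for $\Phi>0$, $q<p<1$ and $t\ge\log\frac{1-q}{1-p}$. This extends to our space by conditioning on finite product partitions and using Fatou's lemma and Jensen's inequality.

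Take $q=-1$, $p=\frac12$ and $t=\log4$. We get
$$\mathbb E\big[W_Q(\tilde\eta)^{-1}\big]\le(\mathbb E\sqrt\Phi)^{-2}\le\mathbb E\Phi^2\le C_k.$$
The middle step is Hölder's inequality $(\mathbb E\Phi)^3\le(\mathbb E\sqrt\Phi)^2\,\mathbb E\Phi^2$. Markov's inequality now gives (10). ∎

In setting (F), Lemma 7 applies to $U^0$ with no tail assumption. Indeed, $(e^{\min(s\xi,1)}-1)/s$ tends to $\xi$ as $s\downarrow0$ and is dominated by $2|\xi|$, so it converges in $L^2$.

For (LR), write $i_j=\lceil Nt_j\rceil$ and define
$$g_{N,k}(\mathbf t,\mathbf y)=\mathbf 1_{i_1<\dots<i_k}\ \mathbf E\prod_{j=1}^kN^{r/2}\psi_{\lfloor\sqrt Ny_j\rfloor-S_{i_j}}.$$

**Lemma 8.** *We have $g_{N,k}\to g_k$ pointwise and in $L^2$, and $\|g_{N,k}\|_2^2\le C^k/\Gamma(1+kH)$. Moreover, $g_{N,1}(t,y)\le C(\sqrt t+|y|)^{-r}$.*

*Proof.* Fix distinct positive times. The product inside the expectation converges in law by Donsker's theorem. By (7) and the Markov property, it is bounded in $L^p$ for $1<p<1/r$. This gives pointwise convergence.

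Summing over the space variables,
$$\|g_{N,k}\|_2^2=\int\mathbf 1_{i_1<\dots<i_k}\ \mathbf E^{\otimes2}\prod_jN^{1-H}\gamma(S_{i_j}-S'_{i_j})\,d\mathbf t.$$
By the same argument, the integrand tends to $\mathbf E^{\otimes2}\prod_j\mathcal K(B_{t_j}-B'_{t_j})$. It is at most $C^k\prod_j(t_j-t_{j-1})^{H-1}$. Hence the norm bound follows from (8), and $\|g_{N,k}\|_2\to\|g_k\|_2$. Pointwise convergence together with convergence of norms gives convergence in $L^2$.

Finally, $\mathbf E\psi_{y-S_i}\le Ci^{-r/2}$ by (7). Unimodality gives $\mathbf P(S_i=x)\le1/(1+|x|)$. Splitting according to whether $|y-S_i|\le|y|/2$ then gives $\mathbf E\psi_{y-S_i}\le C(1+|y|)^{-r}$. These two bounds prove the last claim. ∎

### 3.2 Proof of Proposition 5 in setting (F)

By (3) and the bound $\mathbb P(X_y>1)\le C(\beta\psi_y)^a$,
$$|\theta-\theta^0|\le CN^\delta\beta^a,\qquad\|U_y-U_y^0\|_2\le CN^\delta(\beta\psi_y)^{a/2}.\tag{11}$$
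By (6), this proves (i) and shows that Lemma 7 applies to $U$. Then (10) gives (iv).

By (9), it remains to study $W_{\mathbf P}(\beta\omega)$. For (LR), expanding the product gives
$$\frac{W_{\mathbf P}(\beta\omega)-1}{s_N}=\sum_{k\ge1}s_N^{k-1}\sum_{i_1<\dots<i_k}\ \sum_{\mathbf y\in\mathbb Z^k}g_{N,k}\Big(\frac{\mathbf i}N,\frac{\mathbf y}{\sqrt N}\Big)\prod_{j=1}^kN^{-3/4}\xi(i_j,y_j).$$

We use the following case of [CSZ, Theorem 2.3]. Attach i.i.d. centred variables of unit variance to cells of vanishing diameter, and multiply each by the square root of the cell volume. Consider multilinear polynomials in these variables. Suppose that their kernels of each order converge in $L^2$, and that the terms of order above $m$ are uniformly small in $L^2$ as $m\to\infty$. Then the polynomials converge in law to the corresponding Wiener chaos.

Lemma 8 verifies these hypotheses. For (IID), use the sites with $i+y$ even and cells of volume $2N^{-3/2}$. The proof of $L^2$ convergence in Lemma 8 then applies with the local limit theorem in place of Donsker's theorem, as in [AKQ].

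Thus $(W-1)/s_N$ converges in law to $(\mathcal Z_b-1)/b$ if $b>0$, and to $\mathcal N(0,\|g_1\|_2^2)$ if $b=0$. By (10), $\mathcal Z_b>0$ a.s., so (ii) follows. The $L^2$ convergence of the kernels also shows that the terms containing some $|y_j|>\sqrt N\ell^{1/4}$ vanish in $L^2$. This is (iii). ∎

### 3.3 Proof of Proposition 5 in setting (S)

Here $1<a<2$ and $\mathbb E|\xi|^a<\infty$. By (2),
$$|e_y-1|+\|U_y-X_y\|_1\le CN^\delta(\beta\psi_y)^a,\qquad\|U_y\|_2^2\le CN^{2\delta}(\beta\psi_y)^a.\tag{12}$$
With (6) this gives (i). It also gives $j_N:=N\sum_y\|U_y\|_2^2=o(s_N)$, and $s_N\to0$ by (5).

Expand $\prod_{i,y}(1+U_{y-S_i}(\xi(i,y)))$ for a fixed path. The terms are orthogonal. So the terms of degree at least one have total squared norm at most $e^{j_N}-1$, and those of degree at least two have total squared norm at most $e^{j_N}-1-j_N$. Averaging over paths preserves these bounds.

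The first bound gives (iv). The second shows that the nonlinear part of $W$ has $L^2$ norm $O(j_N)=o(s_N)$. By (12), replacing $U_y$ by $X_y$ in the linear part costs at most $CN^{1+\delta}\beta^a=o(s_N)$ in $L^1$. Therefore, with $n=N^{3/2}$,
$$\frac{W-1}{s_N}=\frac1{d(n)}\sum_{i\le N,\,y}g_{N,1}\Big(\frac iN,\frac y{\sqrt N}\Big)\xi(i,y)+o_{\mathbb P}(1).$$

Let $\Psi$ and $\Psi_\zeta$ be the logarithms of the characteristic functions of $\xi$ (near $0$) and of $\zeta$. The log-characteristic function of the main term at $u$ is
$$\int_0^1\!\!\int_{\mathbb R}n\,\Psi\big(u\,g_{N,1}(t,y)/d(n)\big)\,dy\,dt.$$
The argument of $\Psi$ tends to $0$ uniformly, since $g_{N,1}\le CN^{r/2}=o(d(n))$.

We have $n\Psi(v/d(n))\to\Psi_\zeta(v)$ locally uniformly, and $|\Psi|$ is regularly varying at $0$ with index $\alpha$. Potter's bounds therefore dominate the integrand by $C(g_{N,1}^{\alpha-\varepsilon}+g_{N,1}^{\alpha+\varepsilon})$. The function $(\sqrt t+|y|)^{-rp}$ is integrable when $1<rp<3$. By Lemma 8 and dominated convergence, the integral tends to
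$$\iint\Psi_\zeta(ug_1)=\|g_1\|_\alpha^\alpha\,\Psi_\zeta(u).$$
This proves (ii). The part of the integral over $|y|>\ell^{1/4}$ tends to $0$, which proves (iii). ∎

## 4. Below the threshold

For $K\ge1$, let $D_K^{\rm out}$ be the part of $D$ coming from paths with $\max_i|S_i|>Kh$.

**Lemma 9.** *For fixed $K\ge1$,* $\ \mathbb P(D_K^{\rm out}>N^{-K^2/8})\le48M_N/K+o(1)$.

*Proof.* For $j\ge1$, let $\mathcal A_j=\{2^{j-1}Kh<\max_i|S_i|\le2^jKh\}$. Let $W_j$ be the part of $W$ coming from $\mathcal A_j$. By the maximal Hoeffding inequality,
$$\mathbb EW_j=\mathbf P(\mathcal A_j)\le2N^{-4^jK^2/8}.$$
Let $V_j$ be the sum of $R(i,x)$ over $i\le N$ and $|x|\le2^jKh$. Then $\mathbb EV_j\le3\cdot2^jKM_N\ell$. By Markov's inequality, $V_j\le4^jK^2\ell/16$ for all $j$, except on an event of probability at most $48M_N/K$. Off that event,
$$D_K^{\rm out}\le\sum_{j\ge1}N^{4^jK^2/16}\,W_j.$$
The right side has mean $O(N^{-K^2/4})$, so Markov's inequality finishes the proof. ∎

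**Proof of Theorems 1(a) and 2(a).** By Lemma 4, $M_N\to0$. By (4) and Proposition 5, it suffices to show that $D/s_N\to0$ in probability. Passing to subsequences, there are two cases.

Suppose $\beta\ge N^{-3}$, so that $s_N\ge N^{-3}$. Take $K=6$. A nonzero value of $R$ exceeds $\delta\ell$. Hence the probability that $R\ne0$ somewhere in $[1,N]\times[-Kh,Kh]$ is at most $3KM_N/\delta\to0$. So w.h.p. $D=D_K^{\rm out}\le N^{-9/2}$.

Suppose $\beta<N^{-3}$. The probability that $R\neq0$ somewhere in $[1,N]\times[-N,N]$ is at most $CN^2\beta^a\to0$. So w.h.p. $D=0$. ∎

**Comparison with the centring of [CR].** Assume (LR), (F) and the bounded case. Assume also, as holds in [CR], that $\mathbb E|\xi|^a<\infty$ for all $a<\alpha$. For $a$ close to $\alpha$, Taylor's formula gives
$$c_N=\frac{N\beta^2}2\sum_y\psi_y^2+\mathbf 1_{\alpha>3}\frac{N\beta^3\,\mathbb E\xi^3}6\sum_y\psi_y^3+O(N\beta^a+N\beta^4).$$
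The error is $o(s_N)$, by (6) and because $N\beta^4=s_N^4N^{1-2H}$. Truncating the moments at a level at least $c/\beta$, as [CR] do, changes this expression by $O(N\beta^a)$.

## 5. The critical window: proof of Theorem 2(b)

Here $\beta=N^{-3/(2\alpha)+o(1)}$, so $s_N=N^{-\kappa+o(1)}$. Since $s_N$ is bounded, $\kappa\ge0$. In particular, $\delta<1/2$.

**Step 1: the variational problem.** Let $T^\delta$ be the supremum over chains with all $w_j>\delta$. Let $T^{\delta,K}$ be the supremum when also $|x_j|\le K$, with $\sup\emptyset=-\infty$.

Deleting a point from a chain does not increase the quadratic cost. Deleting all points with $w\le\delta$ therefore shows that
$$T^\delta\le T\le\max(T^\delta,\delta-\tfrac12),\qquad\text{where }\delta-\tfrac12<-\kappa.\tag{13}$$

Since $\alpha>1$, the law of large numbers shows that the total weight of the points with $w>\delta$ and $|x|\le\rho$ is a.s. $O(\rho)$. A chain with $\max_j|x_j|=\rho$ has quadratic cost at least $\rho^2/2$. Hence a.s. $T^\delta=T^{\delta,K}$ for all large $K$. So $T^\delta$ is finite, and it has no atoms because the weights have a density.

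A single point with $w>2$, $t>1/2$ and $|x|\le1$ makes $T>0$. Thus $\mathbb P(T>-\kappa)$ is positive, and it tends to $1$ as $\lambda\to\infty$.

For the other bound, take $K\ge2$ large. With probability at least $1/2$, the points with $w>\delta$ and $K<|x|\le\rho$ have total weight at most $\rho^2/4$ for every $\rho\ge K$. Independently, with positive probability, no point has $w>\delta$ and $|x|\le K$. On both events $T^\delta\le-1$. So $\mathbb P(T<-\kappa)>0$ by (13).

**Step 2: the large summands.** Fix $K$. A *hit* is a triple $(i,x,y)$ with
$$i\le N,\qquad|x|\le Kh,\qquad x\equiv i\pmod 2,\qquad\beta\psi_{y-x}\xi(i,y)>\delta\ell.$$
By Potter's bounds, the expected number of hits with given $i$ and given $y-x=z$ is at most $C\psi_z^a/N$. So the number of hits is tight.

A *chain of hits* is a nonempty sequence of hits $(i_j,x_j,y_j)$ with strictly increasing times. By independence in time, the expected number of such chains is bounded. The following hold w.h.p.

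1. Every hit satisfies $|x-y|\le\ell$ and $|\beta\omega(i,x)-\beta\psi_{y-x}\xi(i,y)|\le1$.
2. Distinct hit times are at distance at least $N/\ell$ from each other and from $0$.
3. For every chain of hits, the law $Q$ pinned at the points $(i_j,x_j)$ satisfies $1/\ell\le W_Q(\eta)\le\ell$.

Each follows from a first-moment count of the violations. For 1, note that $\sum_{|z|>\ell}\psi_z^a\to0$. Also, the difference in 1 is independent of $\xi(i,y)$, and it tends to $0$ in $L^{\min(a,2)}$ by the von Bahr–Esseen inequality. For 2, the expected number of violations is $O(1/\ell)$.

For 3, first consider chains of length at most $k$ whose times satisfy the gap condition in 2. Their laws $Q$ are $k$-pinned, and $W_Q(\eta)$ is independent of the event that the triples are hits. Apply Proposition 5(iv) for the lower bound and Markov's inequality for the upper bound. Then let $k\to\infty$, using tightness of the number of hits.

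**Step 3: the size of $D$.** Associate with each chain of hits the quantity
$$\mathcal C=\mathbf P(S_{i_j}=x_j\ \forall j)\;W_Q(\eta)\;\exp\sum_j\big(\beta\omega(i_j,x_j)-\theta\big).$$
Then
$$\tfrac12\max\mathcal C\le D\le\sum\mathcal C+D_K^{\rm out}.\tag{14}$$
For the lower bound, restrict to paths through the chain and use $R\ge0$ elsewhere. For the upper bound, assign to each path in the box a chain listing all the sites where it meets $R>0$.

Stirling's formula gives
$$\mathbf P(S_m=x)=N^{-1/2+o(1)}e^{-x^2/(2m)},$$
uniformly for $N/\ell\le m\le N$ and $|x|\le2Kh$ with $x\equiv m \pmod 2$. By properties 1–3, $\ell^{-1}\log\mathcal C$ equals, up to $o_{\mathbb P}(1)$, the value of the chain of points
$$\big(i_j/N,\ y_j/h,\ \beta\psi_{y_j-x_j}\xi(i_j,y_j)/\ell\big).$$

For given $(i,y)$, maximizing the last coordinate over $x\equiv i\pmod 2$ gives
$$w(i,y)=\beta\, m_{(y-i)\bmod2}\,\xi(i,y)/\ell.$$
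The maximizer lies at bounded distance from $y$. W.h.p. no site with $w(i,y)>\delta$ is within distance $\ell$ of the lines $|y|=Kh$.

Let $\Pi_N=\{(i/N,y/h,w(i,y))\}$, restricted to $|y|\le Kh$ and $w>\delta$. Let $T_N^K$ be the largest value of a chain in $\Pi_N$. By (14) and Lemma 9, for each $\varepsilon>0$, with probability at least $1-C/K-o(1)$,
$$T_N^K-\varepsilon\le\ell^{-1}\log D\le\max(T_N^K,-K^2/8)+\varepsilon.\tag{15}$$
Here $C$ does not depend on $K$.

**Step 4: the limit.** The sites are independent, and $Nh\bar F(v\ell/\beta)\to\lambda v^{-\alpha}$ for each $v>0$. So $\Pi_N$ converges in law to the restriction of $\Pi$ to $\{|x|\le K,\ w>\delta\}$. The limit has finitely many points, at distinct positive times. Hence $T_N^K\Rightarrow T^{\delta,K}$.

W.h.p. $\Pi_N$ has no point with $|y|\le\sqrt N\ell^{1/4}$. By Proposition 5(iii), it is therefore asymptotically independent of $(W-1)/s_N$. Letting $K\to\infty$ in (15), we obtain
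$$\big(s_N^{-1}\log W,\ \ell^{-1}\log D\big)\Rightarrow(Y,T^\delta),$$
with independent components.

By (4) and Proposition 5(i),
$$\log Z_N-c_N=\log W+\log(1+D/W)+o(s_N).$$
Since $\log W$ is tight, the right side divided by $\ell$ converges to $\max(T^\delta,0)$. Also, $s_N^{-1}\log(1+D/W)$ converges to $0$ on $\{T^\delta<-\kappa\}$ and to $+\infty$ on $\{T^\delta>-\kappa\}$. These limits hold jointly, and $\mathbb P(T^\delta=-\kappa)=0$. By (13) we may replace $T^\delta$ by $T$. ∎

## 6. Above the threshold

Let $Z_n(x)$ be the partition function of length $n\le N$ started at $x$, at inverse temperature $\beta_N$.

**Lemma 10.** *Assume (F). Let $1\le i\le n\le N$, $|y-x|\le i/2$ and $y-x\equiv i\pmod2$. There is an event $\mathcal G$, independent of $\xi(i,y)$, on which*
$$\log Z_n(x)-n\theta^0\ge\beta\psi_0\xi(i,y)-(y-x)^2/i-2\ell.$$
*Moreover, $\mathbb P(\mathcal G)\to1$ uniformly in $n,i,x,y$.*

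*Proof.* Let $Q$ be the law of the walk from $x$ pinned at $(i,y)$. Since $f^0(u)\le u$,
$$Z_n(x)\ge\mathbf P(S_i=y-x)\,W_Q(\eta^0)\,e^{(n-1)\theta^0+\beta\omega(i,y)}.$$
The entropy bound for binomial coefficients gives $\mathbf P(S_i=z)\ge(i+1)^{-1}e^{-z^2/i}$ for reachable $z$. Take
$$\mathcal G=\{W_Q(\eta^0)\ge1/\ell\}\cap\{\beta|\omega(i,y)-\psi_0\xi(i,y)|\le1\}.$$
Its probability tends to one by (10) and Chebyshev's inequality. Since $\theta^0\to0$, the stated bound holds on $\mathcal G$. ∎

We combine this with an elementary inequality. Let $\mathcal E_z$ be finitely many independent events with $\sum_z\mathbb P(\mathcal E_z)\ge m$. For each $z$, let $\mathcal G_z$ be independent of $\mathcal E_z$, with $\mathbb P(\mathcal G_z^c)\le\varepsilon$. Then
$$\mathbb P\Big(\bigcup_z(\mathcal E_z\cap\mathcal G_z)\Big)\ge1-e^{-m}-(m+1)\varepsilon.\tag{16}$$
To see this, pass to a subfamily whose probabilities sum to a number in $[m,m+1]$, and subtract $\sum\mathbb P(\mathcal E_z\cap\mathcal G_z^c)$ from $\mathbb P(\bigcup\mathcal E_z)$.

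**Proof of Theorem 1(b), and of Theorem 2(c) in (F).** Put $x_N=5\ell/(\psi_0\beta)$. Consider the sites $z=(i,y)$ with $N/2\le i\le N$, $|y|\le h$ and $y\equiv i\pmod 2$. There are at least $Nh/3$ of them.

Let $\mathcal E_z=\{\xi(z)>x_N\}$, and let $\mathcal G_z$ be given by Lemma 10 with $n=N$ and $x=0$. On $\mathcal E_z\cap\mathcal G_z$,
$$\log Z_N-c_N\ge5\ell-2\ell-2\ell=\ell.$$

Suppose $b>0$. Then $x_N\to\infty$, $x_{N+1}/x_N\to1$, and $NhG(x_N)$ has a positive limit. If $(*)$ fails, monotonicity of $\bar F$ gives $\limsup Nh\bar F(x_N)>0$. Now (16) proves Theorem 1(b).

If $\bar F$ is regularly varying and $\Lambda_N\to\infty$, then $Nh\bar F(x_N)\to\infty$. By (16), $\log Z_N-c_N\ge\ell$ w.h.p. Since $s_N$ is bounded, Theorem 2(c) follows. ∎

**Proof of Theorem 2(c) in (S).** Given $0<\lambda'<\infty$, choose $\beta_N'$ for which $\Lambda_N\to\lambda'$. Then $\beta_N'\le\beta_N$ for large $N$. The function $\beta\mapsto\beta^{-1}\log Z_N$ is nondecreasing, and $s_N$ is proportional to $\beta$. So Theorem 2(b) gives, for every $t$,
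$$\liminf_N\mathbb P(\log Z_N/s_N>t)\ge\mathbb P_{\lambda'}(T>-\kappa).$$
By Step 1 of Section 5, the right side tends to $1$ as $\lambda'\to\infty$. ∎

## 7. Proof of Theorem 3

We show that the last $n$ steps alone produce fluctuations of order at least $\ell$, whatever the earlier environment is.

Pass to a subsequence on which $\Lambda_N\ge c>0$, and write $q(t)=\bar F(t\ell/\beta)$. Let $n$ be the largest integer $n\le N$ with $n\sqrt{n\ell}\,q(1)\le1$, and put $\rho=\sqrt{n\ell}$. Chebyshev's inequality gives $q(1)\le CN^{-1/2}\ell^{-2}$. Hence
$$n\ge N^{1/3},\qquad n\rho\,q(1)\asymp1,\qquad\beta\le n^{-3/(2\alpha)+o(1)}.$$
Choose $a<\alpha$ close to $\alpha$, and then $\delta$ small, so that $nN^\delta\beta^a\to0$. The first bound in (11) and Lemma 4 still apply, and they give
$$n|\theta-\theta^0|\to0,\qquad\mathbb ER(1,0)\le\frac{C\ell}{n\rho}.\tag{17}$$

Suppose that $(\log Z_N-c_N')/\ell\to0$ in probability. By Fubini's theorem, for each $N$ we can fix the environment up to time $N-n$ so that this convergence holds conditionally. This produces deterministic numbers $v_N$ and deterministic probability measures $\mu=\mu_N$, each on one parity class of $[-N,N]$, such that
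$$\Xi:=\frac1\ell\Big(\log\sum_x\mu(x)Z_n(x)-n\theta^0\Big)\quad\text{satisfies}\quad\Xi-v_N\to0\text{ in probability}.\tag{18}$$

Let $u=\max(v_N,2)$, and let $t$ range over $\{u,2u,4u,\dots\}$. Define
$$A_t=\{x:\mu(x)\ge N^{-t}\},\qquad L_t=\min(\rho\sqrt t,\,n).$$
The sets $A_t$ are nonempty. Let $B_t$ and $B_t'$ be the sets of integers within distance $L_t$ and $L_t/4$ of $A_t$, respectively. These sets increase with $t$. Since $B_t$ is covered by a bounded number of translates of $B_t'$, we have $|B_t|\le C|B_t'|$. Put
$$\Sigma_N=\sum_tn|B_t|\,q(t).$$

**Step 1: $\Sigma_N\to0$.** For $y\in\bigcup_tB_t'$, let $t(y)$ be the least $t$ with $y\in B'_t$. Pick $x(y)\in A_{t(y)}$ within distance $L_{t(y)}/4$ of $y$. For $n/2\le i\le n$ with $i\equiv y-x(y)\pmod 2$, let
$$\mathcal E_{i,y}=\{\beta\psi_0\xi(i,y)>5t(y)\ell\}.$$
Let $\mathcal G_{i,y}$ be the event from Lemma 10 for the starting point $x(y)$. On the intersection of these two events, with $t=t(y)$,
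$$\Xi\ge-t+5t-t/8-2\ge2t\ge v_N+2.$$

By Potter's bounds, $\mathbb P(\mathcal E_{i,y})\ge c\sum_{t\ge t(y)}q(t)$. Summing over $(i,y)$ gives $\sum\mathbb P(\mathcal E_{i,y})\ge c'\Sigma_N$. By (16) and (18), it follows that $\Sigma_N\to0$.

Potter's bounds also give $n\rho\,q(t)\ge ct^{-\alpha-1}$. Since $|B_u|\ge\rho$ and $\Sigma_N\to0$, we conclude that
$$u=v_N\to\infty,\qquad|B_t|\le C\rho\,t^{\alpha+1}\ \text{ for all }t.\tag{19}$$

**Step 2: the large summands contribute little.** Let $\varepsilon=1/(20(\alpha+2))$. Let $\Omega_0$ be the event that
$$\beta\psi_{y-x}\xi(i,y)\le\varepsilon t\ell\qquad\text{for all }t,\ i\le n,\ x\in B_t,\ y\in\mathbb Z.$$
Potter's bounds and $\sum_y\psi_y^a<\infty$ give $\mathbb P(\Omega_0^c)\le C\Sigma_N\to0$.

Call a path *$t$-admissible* if $S_0\in A_t$ and $\max_{i\le n}|S_i-S_0|\le L_t$. Consider the intervals $[jL_t,(j+1)L_t)$ that meet $A_t$. Their integer points lie in $B_t$, so by (19) there are at most $Ct^{\alpha+1}$ of them. For each such interval, let $I$ be the set of points of $B_t$ within distance $L_t$ of it. Then $|I|\le4L_t$, and every $t$-admissible path stays in one of these sets $I$.

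For each $I$, put
$$X^I_{i,y}=\beta\xi(i,y)\max_{x\in I}\psi_{y-x},\qquad V_I=\sum_{i\le n,\,y}X^I_{i,y}\,\mathbf 1\{\delta\ell<X^I_{i,y}\le\varepsilon t\ell\}.$$
On $\Omega_0$, every path that stays in $I$ satisfies $\sum_iR(i,S_i)\le V_I$.

The summands of $V_I$ are independent and lie in $[0,\varepsilon t\ell]$. By (17),
$$\mathbb EV_I\le n|I|\,\mathbb ER(1,0)\le C\sqrt t\,\ell.$$
Chernoff's bound $\mathbb P(V_I\ge v)\le(e\,\mathbb EV_I/v)^{v/(\varepsilon t\ell)}$ gives
$$\mathbb P(V_I\ge t\ell/10)\le(Ct^{-1/2})^{1/(10\varepsilon)}\le C't^{-\alpha-2}.$$
The sum over all $I$ and $t$ is $O(1/u)$, which tends to $0$. Hence w.h.p., for every $t$ and every $t$-admissible path,
$$\sum_{i\le n}R(i,S_i)\le t\ell/10.\tag{20}$$

**Step 3: contradiction.** Start the walk from $\mu$, and classify each path by the least $t$ for which it is $t$-admissible. For $t>u$, a path in class $t$ is not $t/2$-admissible. So class $t$ has probability at most
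$$(N+1)N^{-t/2}+2N^{-t/4}\le3N^{-t/4}.$$
Let $W^{(t)}$ be the integral of $\prod_{i\le n}(1+\eta(i,S_i))$ over class $t$. Its mean is the probability of that class. On the event (20),
$$e^{-n\theta}\sum_x\mu(x)Z_n(x)\le\sum_tN^{t/10}\,W^{(t)}.$$
The right side has mean at most
$$N^{u/10}+3\sum_{t>u}N^{-3t/20}\le2N^{u/10}.$$
By Markov's inequality and (17), $\Xi\le u/5+o(1)$ w.h.p. This contradicts (18) and (19), and proves the first assertion of the theorem.

In particular, $\log Z_N$ is not tight around any centring when $\limsup\Lambda_N>0$. When $\Lambda_N\to0$, it is tight around $c_N$ by Theorem 2(a). ∎
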